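# The additive image of zeroth homology: a classification of quivers in characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Botnan, Oppermann and Steen showed that representations of a finite category with algebraic matrix entries are direct summands of persistent homology in every degree $d\ge1$. We determine exactly the finite quivers for which this holds in degree $0$ in characteristic zero. They include all trees with one source, and hence wild quivers, which answers a question of those authors. We also prove the degree-zero statement for the outward five-star in every odd characteristic, contrary to their expectation.

## 1. Introduction

Quivers are finite. Representations are finite-dimensional, except possibly for linearizations and homology diagrams. A representation over a field $F$ is **realizable** if it is a direct summand of $H_0(D;F)$ for a diagram of spaces $D$. Equivalently, it is a summand of the linearization $F[S]$ of a diagram of sets.

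A quiver is **universal over $F$** if all its $F$-representations are realizable. A representation $R$ is **algebraic** if $R\otimes_F\overline F$ has bases in which all matrix entries are algebraic over the prime field. We write $\Sigma_n$ for the star with $n$ arrows leaving the centre. It is wild for $n\ge5$.

### Previous results

The image of $H_0$ was studied in [2, 4]. Its additive closure has finite type for trees with one sink [1, 3]. To my knowledge, the best results on universality are those of Bauer, Botnan, Oppermann and Steen [1]:

- In each degree $d\ge1$, the summands of homology diagrams over a finite category are the algebraic representations [1, §10]. See Remark 2.2 for a necessary correction to the formulation there.
- In degree $0$, universality is decided for types $A$, $D$ and $\widetilde A$. It is decided for $E_6,E_7,E_8$ by computer in characteristic $2$, and for $\widetilde D_4$ over algebraic extensions of finite fields [1, §8].

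In [1, §11] they ask whether any wild quiver is universal, and which rational representations of $\Sigma_4$ are realizable. They speculate that $\Sigma_5$ is not universal, and they call for a conceptual treatment of the Dynkin and extended Dynkin quivers.

### New results

Consider the following three types of tree quiver $Q$.

**Type I.** $Q$ has exactly one source.

**Type II.** All sources lie on the undirected path between two distinct sources $a,b$, and every interior vertex of this path has degree $2$ in $Q$.

**Type III.** As in type II, except that one interior vertex $c$ has degree $3$. The third branch at $c$ is a directed path of $r\ge1$ arrows leaving $c$.

In type III, let $\alpha$ and $\beta$ count the arrows pointing towards $c$ in the branches at $c$ containing $a$ and $b$. Choose the labels so that $\alpha\le\beta$. Let $\ell_a,\ell_b$ be the numbers of arrows in these two branches, with the convention that a branch that forks has length $\infty$.

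**Theorem A.** *Let $Q$ be a connected quiver, $F$ a field of characteristic zero, and $d\ge1$. The following are equivalent.*

1. *$Q$ is universal over $\mathbb Q$.*
2. *Every $F$-representation of $Q$ that is a summand of some $H_d(D;F)$ is a summand of some $H_0(D';F)$.*
3. *$Q$ is a tree of type I or II, or a tree of type III with $\alpha=1$ whose parameters occur in the following table.*

| row | $\beta$ | $r$ | $\ell_a$ | $\ell_b$ |
|---|---|---|---|---|
| 1 | 1 | any | any | any |
| 2 | any | 1 | 1 | any |
| 3 | 2 | 1 | finite | any |
| 4 | 2 | 2 | 1 | finite |
| 5 | 3 | 1 | 2 | finite |
| 6 | 2 | 3 | 1 | 2 |

*For these quivers, an $F$-representation is realizable if and only if it is algebraic.*

This settles part (3) of the main question of [1, §1.2] for all quivers over algebraic extensions of $\mathbb Q$. In particular, every rational representation of every $\Sigma_n$ is realizable. For $E_6,E_7,E_8$ we obtain the same orientations that [1] found by computer over $\mathbb F_2$.

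**Theorem B.** *In every odd characteristic, a representation of the wild quiver $\Sigma_5$ is realizable if and only if it is algebraic. In particular, $\Sigma_5$ is universal over every finite field of odd order. On the other hand, $\Sigma_{11}$ is not universal over any field of positive characteristic.*

The proof of Theorem A also addresses the question in [2, §1.1] of which summands occur in two-parameter clustering. For a finite metric space $M$, let $G_t(M)$ be the graph joining points at distance at most $t$.

**Corollary C.** *Fix scales $1\le t_1<\dots<t_n<2$. For a rational representation $R$ of the grid $[m]\times[n]$, the following are equivalent.*

1. *All maps $R(j,h)\to R(j,h+1)$ are surjective.*
2. *$R$ is a summand of $(j,h)\mapsto H_0(G_{t_h}(M_j);\mathbb Q)$ for some filtered finite metric space $M_1\subseteq\dots\subseteq M_m$.*

The main idea is that the logarithm naturally embeds a lattice in its completed rational group algebra. We approximate this embedding by finite sums while keeping naturality exact. In characteristic $p$ only a truncated logarithm exists, and we correct it using a regularity bound of Derksen and Sidman [5].

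We leave open $\Sigma_5$ in characteristic $2$, and the existence of an algorithm deciding realizability over $\mathbb Q$.

## 2. Preliminaries

For a vector space $V$, let $F[V]$ have basis $[v]$, $v\in V$. Define $\varepsilon:F[V]\to V$ by $\varepsilon[v]=v$. A **section** on $V$ is a linear map $s:V\to F[V]$ with $\varepsilon s=\mathrm{id}$. A linear map $f:(V,s)\to(V',s')$ is **compatible** if $f_*s=s'f$.

A representation is realizable exactly when its spaces carry sections making all structure maps compatible [1, §4]. Indeed, such sections split $F[R]\to R$. Conversely, a retraction $F[S]\to R$ restricts to a map $S\to R$, and the composite $R\to F[S]\to F[R]$ gives the sections.

Realizability is preserved by finite direct sums, summands and field extension. It is also reflected by field extension, because $F'[S]$, viewed over $F$, is the linearization of a disjoint union of copies of $S$.

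A **minor** of a quiver is obtained by deleting arrows or vertices and contracting non-loop arrows. Minors of universal quivers are universal (compare [1, §6]). To see this, extend a representation of the minor by zero on the deleted parts and by identities on the contracted arrows. Compatible sections agree at the two ends of an identity arrow, so they give sections on the minor.

Given a section $s$ on $V$, call a subspace $U$ **stable** if $s(U)\subseteq F[U]$. Call it **normal** if $s(U)$ maps to zero in $F[V/U]$. Then $s$ induces a section on $U$ or on $V/U$, respectively. The following rules are immediate.

- Intersections of stable subspaces are stable. So are their images under compatible maps and their preimages under compatible injections.
- Sums of normal subspaces are normal. So are their preimages under compatible maps and their images under compatible surjections.

In particular, compatible maps have stable images and normal kernels.

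The next proposition is essentially the theorem of [1, §10].

**Proposition 2.1.** *Let $R$ be an $F$-representation of a finite category, $k$ the prime field, and $d\ge1$. The following are equivalent:*

1. *$R$ is a summand of some $H_d(D;F)$;*
2. *$R$ is a summand of $M\otimes_kF$ for a finite-dimensional $k$-representation $M$;*
3. *$R$ is algebraic.*

*Every realizable representation satisfies these conditions.*

*Proof.* In every degree, including $0$, we have $H_d(D;F)=H_d(D;k)\otimes_kF$. A split embedding of $R$ lands in $M\otimes_kF$ for a finite-dimensional subrepresentation $M$. This gives (1)$\Rightarrow$(2) and shows that realizable representations satisfy (2). For (2)$\Rightarrow$(1), use functorial Eilenberg–Mac Lane spaces: $H_d(K(M,d);F)=M\otimes_{\mathbb Z}F=M\otimes_kF$.

The endomorphism ring of an indecomposable over $\overline k$ is $\overline k$ plus a nilpotent ideal. Such a representation therefore stays indecomposable over $\overline F$, and Krull–Schmidt gives (2)$\Rightarrow$(3).

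If (3) holds, then $R\otimes_F\overline F\cong R_0\otimes_{F_0}\overline F$ with $F_0/k$ finite. By separability, $R_0$ is a summand of $M\otimes_kF_0$, where $M$ is $R_0$ viewed over $k$. Restricting scalars from $\overline F$ to $F$ shows that $R$ is a summand of a sum of copies of $M\otimes_kF$. Finitely many copies suffice. ∎

**Remark 2.2.** The arXiv version of [1] asserts that algebraic matrices can be found over $F$ itself. This can fail. Let $F$ be the function field of the conic $x^2+y^2+z^2=0$ over $\mathbb Q$. Then $\mathbb Q$ is algebraically closed in $F$, and $F$ splits Hamilton's quaternions. So the quaternion group has a faithful two-dimensional $F$-representation. It is a summand of the regular representation, but it has no rational form.

## 3. Trees with one source

A **lattice** is a finitely generated free abelian group $L$. Its group algebra $A=\mathbb Q[L]$ is Noetherian. For $u\in L$ put
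$$x_u=[u]-1,\qquad \lambda_n(u)=\sum_{j=1}^{n-1}\frac{(-1)^{j-1}}j\,x_u^j .$$
For an ideal $P\subseteq A$, the set $L_P=\{u:x_u\in P\}$ is a subgroup of $L$.

For a finite set $E\subseteq L$ and $n\ge1$, define
$$\operatorname{Log}(E,n)=\{s\in\operatorname{Hom}_{\mathbb Z}(L,A):\ s(u)\equiv\lambda_n(u)\bmod x_u^nA\ \text{ for all }u\in E\}.$$
This set shrinks as $E$ and $n$ grow. We repeatedly use that a homomorphism from a subgroup of an abelian group to a $\mathbb Q$-vector space extends to the whole group.

**Lemma 3.1.** *$\operatorname{Log}(E,n)$ is nonempty.*

*Proof.* We need $(\lambda_n(u))_{u\in E}$ to lie in the image of the $A$-linear evaluation map
$$\operatorname{Hom}_{\mathbb Z}(L,A)\longrightarrow\bigoplus_{u\in E}A/x_u^nA .$$
By faithful flatness of $A_{\mathfrak m}\to\widehat A_{\mathfrak m}$, it suffices to check this after completion at each maximal ideal $\mathfrak m$.

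The summands with $u\notin L_{\mathfrak m}$ then vanish. For $u\in L_{\mathfrak m}$, the series $\log(1+x_u)$ converges in $\widehat A_{\mathfrak m}$ and is congruent to $\lambda_n(u)$ modulo $x_u^n$. It is additive in $u$. Any additive extension from $L_{\mathfrak m}$ to $L$ is the required preimage. ∎

The key step is that every sufficiently accurate approximation extends along a given homomorphism.

**Lemma 3.2.** *Let $f:L\to L'$ be a homomorphism of lattices, $E'\subseteq L'$ a finite set, and $n'\ge1$. There are $E$ and $n$ such that every $s\in\operatorname{Log}(E,n)$ admits $s'\in\operatorname{Log}(E',n')$ with $s'f=f_*s$.*

*Proof.* Put $A'=\mathbb Q[L']$ and
$$D=\{\delta\in\operatorname{Hom}_{\mathbb Z}(L',A'):\delta(u)\in x_u^{n'}A'\text{ for all }u\in E'\}.$$
Then $N=\{\delta f:\delta\in D\}$ is a submodule of the finitely generated $A'$-module $G=\operatorname{Hom}_{\mathbb Z}(L,A')$.

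Take a primary decomposition $N=\bigcap_jN_j$ in $G$, where $N_j$ is $P_j$-primary. Choose $n\ge n'$ with $P_j^nG\subseteq N_j$ for all $j$. Put $H'_j=L'_{P_j}$ and $H_j=f^{-1}(H'_j)$.

*Claim: if $g\in G$ and $g(H_j)\subseteq P_j^n$, then $g\in N_j$.*

Extend $g|_{H_j}$ to a homomorphism $g_1:L\to P_j^n$. Then $g_1\in P_j^nG\subseteq N_j$. The map $g-g_1$ factors through $L/H_j$, which embeds in $L'/H'_j$. Hence $g-g_1=\delta f$ for some $\delta:L'\to A'$ vanishing on $H'_j$. Set
$$c=\prod_{u\in E'\setminus H'_j}x_u^{n'} .$$
Then $c\notin P_j$ and $c\delta\in D$. Thus $c(g-g_1)\in N_j$. Since $N_j$ is $P_j$-primary, $g-g_1\in N_j$. This proves the claim.

Let $E$ be a finite set containing generators of every $H_j$. By Lemma 3.1, choose $s'_0\in\operatorname{Log}(E'\cup f(E),n)$. Given $s\in\operatorname{Log}(E,n)$, put $g=f_*s-s'_0f$. For $u\in E\cap H_j$ we have
$$g(u)\in x_{f(u)}^nA'\subseteq P_j^n .$$
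By the claim, $g\in\bigcap_jN_j=N$. Write $g=\delta f$ with $\delta\in D$, and take $s'=s'_0+\delta$. ∎

**Theorem 3.3.** *Every rational representation $R$ of a tree with one source has compatible sections. They can be chosen so that any finitely many prescribed subspaces of the spaces $R(x)$ are normal.*

*Proof.* Counting arrows shows that every vertex except the source has exactly one incoming arrow. Working outwards from the source, choose lattices $L_x$ that span $R(x)$ and are mapped into one another by the structure maps.

Working inwards from the leaves, choose $E_x\subseteq L_x$ and $n_x\ge2$ large enough that:

- $E_x$ contains a basis of $L_x$ and a spanning set of each prescribed subspace;
- for each arrow $x\to y$, the pair $(E_x,n_x)$ satisfies Lemma 3.2 for $(E_y,n_y)$.

Choose $s_x\in\operatorname{Log}(E_x,n_x)$ at the source by Lemma 3.1, and then at all other vertices by Lemma 3.2. Extend these maps linearly to $s_x:R(x)\to\mathbb Q[L_x]\subseteq\mathbb Q[R(x)]$. They commute with the structure maps.

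The map $\varepsilon$ sends $x_u$ to $u$ and kills the square of the augmentation ideal. Hence $\varepsilon s_x(u)=u$ for $u\in E_x$, so $s_x$ is a section. Finally, $s_x(u)$ is a multiple of $x_u$ for $u\in E_x$, so the prescribed subspaces are normal. ∎

*Proof of Corollary C.* Condition (2) implies (1), because increasing the scale only adds edges.

Assume (1). Apply Theorem 3.3 to $R(1,1)\to\dots\to R(m,1)$, prescribing the kernels of all the surjections $R(j,1)\to R(j,h)$. The sections descend to compatible sections on the whole grid.

Choose finite nonempty sets $S(j,1)\subseteq R(j,1)$ that support the sections and are mapped into one another. Let $S(j,h)$ be the image of $S(j,1)$. Then $R$ is a summand of $\mathbb Q[S]$.

Put $M_j=\bigsqcup_{i\le j}S(i,1)$, with the following distances between distinct points.

- A point of $S(i,1)$ and its image in $S(i+1,1)$ are at distance $t_1$.
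- Two points of $S(i,1)$ that are first identified in $S(i,h)$ are at distance $t_h$.
- All other pairs are at distance $2$.

These distances lie in $[1,2]$, so they define a metric. The natural surjection $M_j\to S(j,h)$ is constant on the edges of $G_{t_h}(M_j)$, and its fibres are connected. Hence $\pi_0G_{t_h}(M_j)\cong S(j,h)$, naturally in $(j,h)$. ∎

## 4. The listed quivers are universal

The case $r=0$ of the next lemma is the reflection in [1, §6.4].

**Lemma 4.1.** *Let $x,y$ be vertices of a quiver $Q_0$, not necessarily connected, and let $r\ge0$. Form two quivers by adding new vertices and arrows:*
$$Q^-:\quad p_0\to\dots\to p_r,\quad x\leftarrow p_r\to y;$$
$$Q^+:\quad x\to q_0\leftarrow y,\quad q_0\to\dots\to q_r .$$
*If $Q^-$ is universal, then so is $Q^+$.*

*Proof.* Turn a $Q^-$-diagram into a $Q^+$-diagram by placing the pushout of $x\leftarrow p_j\to y$ at $q_j$. This operation commutes with linearization and direct sums, so it preserves realizability.

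Let $R$ be a representation of $Q^+$. Place $R(x)\times_{R(q_j)}R(y)$ at $p_j$ and apply the operation. The result is a realizable subrepresentation $R'\subseteq R$. It equals $R$ on $Q_0$, and $R'(q_j)$ is the sum of the images of $R(x)$ and $R(y)$.

On the chain $q_0\to\dots\to q_r$, the maps of $R'$ are surjective. So $R'$ restricts to an injective object on this chain, and it has a complement there. No arrow leaves the chain, so $R=R'\oplus R''$ with $R''$ supported on the chain. Now $R''$ is a sum of interval representations, and each of these has compatible sections $1\mapsto[1]-[0]$. ∎

In the rest of §§4–5, universality is over $\mathbb Q$. Type I is universal by Theorem 3.3.

For $r=0$, the lemma replaces $\leftarrow\,\to$ by $\to\,\leftarrow$ at a vertex of degree $2$. Every orientation of a path arises by such moves from one of the form $\leftarrow\dots\leftarrow\,\to\dots\to$. Applied to the path from $a$ to $b$, this obtains every tree of type II from a tree of type I. Here we use that all arrows off this path point away from it. That follows by counting, since each vertex off the path has an incoming arrow.

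For type III, we describe a tree by its three branches, read outwards from $c$. Write $\mathsf i$ for an arrow pointing towards $c$ and $\mathsf o$ for one pointing away. A final letter $T$ denotes an arbitrary outward-oriented tree, possibly trivial, rooted at the end of the word.

Replacing $\mathsf{io}$ by $\mathsf{oi}$ preserves universality. Using this move repeatedly and then Lemma 4.1 at the centre gives
$$(\mathsf oT_1,\ \mathsf i^{\beta-1}\mathsf oT_2,\ \mathsf i^r)\text{ universal}\ \Longrightarrow\ (\mathsf iT_1,\ \mathsf i^\beta T_2,\ \mathsf o^r)\text{ universal}.\tag{1}$$
The same move shows that it suffices to treat trees in which the inward arrows come first in each branch. For these, (1) proves the six rows in order.

| row | tree | premise of (1) | premise holds by |
|---|---|---|---|
| 1 | $(\mathsf iT_1,\mathsf iT_2,\mathsf o^r)$ | $(\mathsf oT_1,\mathsf oT_2,\mathsf i^r)$ | Theorem 3.3 |
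| 2 | $(\mathsf i,\mathsf i^\beta T,\mathsf o)$ | $(\mathsf o,\mathsf i^{\beta-1}\mathsf oT,\mathsf i)$ | induction on $\beta$ from row 1 |
| 3 | $(\mathsf{io}^m,\mathsf{ii}T,\mathsf o)$ | $(\mathsf o^{m+1},\mathsf{io}T,\mathsf i)$ | row 1 |
| 4 | $(\mathsf i,\mathsf{iio}^m,\mathsf{oo})$ | $(\mathsf o,\mathsf{io}^{m+1},\mathsf{ii})$ | row 3 |
| 5 | $(\mathsf{io},\mathsf{iiio}^m,\mathsf o)$ | $(\mathsf{oo},\mathsf{iio}^{m+1},\mathsf i)$ | row 4 |
| 6 | $(\mathsf i,\mathsf{ii},\mathsf{ooo})$ | $(\mathsf o,\mathsf{io},\mathsf{iii})$ | row 5 |

This proves (3)$\Rightarrow$(1) in Theorem A.

## 5. No other quiver is universal

### 5.1. Obstructions

An indecomposable realizable representation of a finite category has colimit of dimension at most one [1, §6.2]. As shown there, this excludes the five Dynkin quivers
$$(\mathsf i,\mathsf i,\mathsf i),\quad(\mathsf{ii},\mathsf{ii},\mathsf o),\quad(\mathsf i,\mathsf{iii},\mathsf{oo}),\quad(\mathsf i,\mathsf{ii},\mathsf{oooo}),\quad(\mathsf{oi},\mathsf{iiii},\mathsf o).$$
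In the first four, the highest root has value $2$ at the unique sink. In the last, use the root with value $5$ at the centre and values $(4,2)$, $(4,3,2,1)$, $(3)$ on the branches.

The loop is not universal either. A section on $\mathbb Q$ compatible with multiplication by $2$ would give $\mu=s(1)$ with $2_*\mu=2\mu$. The finite support of $\mu$ would be invariant under doubling, and hence contained in $\{0\}$. This contradicts $\varepsilon\mu=1$.

Let $P=\langle e_1,e_2\rangle=\mathbb Q^2$, and put $u=e_1-e_2$ and $v=e_1-2e_2$.

**Lemma 5.1.** *No section on $P$ makes $\langle e_1\rangle,\langle e_2\rangle$ stable and $\langle u\rangle,\langle v\rangle$ normal.*

*Proof.* Identify $s(e_j)\in\mathbb Q[\langle e_j\rangle]$ with $\mu_j\in\mathbb Q[\mathbb Q]$. Reducing modulo $u$ gives $\mu_1=\mu_2$. Reducing modulo $v$ gives $2_*\mu_1=2\mu_2$. This is the contradiction above. ∎

In particular, the star with two inward and two outward arrows is not universal, as is also shown in [1]. Let $Y$ denote a terminal fork consisting of two outgoing arrows.

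**Lemma 5.2.** *None of the following trees is universal:*
$$(\mathsf iY,\mathsf{ii},\mathsf o),\quad(\mathsf i,\mathsf{ii}Y,\mathsf{oo}),\quad(\mathsf{oi},\mathsf{ii},\mathsf{oo}),\quad(\mathsf i,\mathsf{oii},\mathsf{ooo}),\quad(\mathsf{oi},\mathsf{iii}Y,\mathsf o),\quad(\mathsf{ooi},\mathsf{iii},\mathsf o).$$

*Proof.* For the first four trees we give a representation with central space $V$. Inward arrows are inclusions and outward arrows are quotient maps. A fork is represented by $P/\langle u\rangle\leftarrow P\to P/\langle v\rangle$. In each case, compatible sections would contradict Lemma 5.1 by the rules of §2.

*(a) $(\mathsf iY,\mathsf{ii},\mathsf o)$.* Take $V=P\oplus\langle y\rangle$, with branches
$$P;\qquad\langle e_1,e_2+y\rangle\supset\langle e_2+y\rangle;\qquad V/\langle y\rangle.$$
The intersection $P\cap\langle e_1,e_2+y\rangle=\langle e_1\rangle$ is stable. So is the image $\langle e_2\rangle$ of $\langle e_2+y\rangle$ in $V/\langle y\rangle\cong P$. The fork makes $\langle u\rangle$ and $\langle v\rangle$ normal.

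*(b) $(\mathsf i,\mathsf{ii}Y,\mathsf{oo})$.* Take $V=P\oplus\langle y,z\rangle$, with branches
$$A=\langle e_1+y,e_2+z\rangle;\qquad B=P+\langle z\rangle\supset P;\qquad V/\langle y\rangle\to V/\langle y,z\rangle.$$
Under the injection $P\to V/\langle y\rangle$, the image of $A$ has preimage $\langle e_1\rangle$. The image of $A\cap B$ in $V/\langle y,z\rangle\cong P$ is $\langle e_2\rangle$. Both lines are therefore stable, and the fork supplies the normal lines.

*(c) $(\mathsf{oi},\mathsf{ii},\mathsf{oo})$.* Take $V=P\oplus\langle z\rangle$, with branches
$$V/\langle z\rangle\supset\langle e_2\rangle;\qquad P\supset\langle e_1\rangle;\qquad V/\langle u+z\rangle\to V/\langle u+z,v\rangle.$$
The line $\langle e_1\rangle$ is stable. The compatible isomorphism $P\cong V/\langle z\rangle$ makes $\langle e_2\rangle$ stable and $\langle u\rangle$ normal. Also $P\cap\langle u+z,v\rangle=\langle v\rangle$ is normal in $P$.

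*(d) $(\mathsf i,\mathsf{oii},\mathsf{ooo})$.* Take $V=P\oplus\langle y,z\rangle$. The first branch is $P$, and the second is
$$V/\langle z\rangle\supset\langle e_1,e_2+y\rangle\supset\langle e_2+y\rangle .$$
The third consists of the quotients by $\langle y\rangle\subset\langle y,u+z\rangle\subset\langle y,u+z,v\rangle$.

The injection $P\to V/\langle z\rangle$ shows that $\langle e_1\rangle$ is stable. The sum $\langle y,z\rangle$ is normal. Projecting to $V/\langle y,z\rangle\cong P$ shows that $\langle e_2\rangle$ is stable and $\langle u\rangle$ is normal. Intersecting the last kernel with $P$ shows that $\langle v\rangle$ is normal.

*(e) The last two trees.* Suppose a non-realizable representation of $(w_1,w_2,\mathsf{oo})$ has third branch $V\to V/K_1\to V/K_2$. Put
$$V^+=V\oplus K_2/K_1,\qquad K=\{(x,x+K_1):x\in K_2\}.$$
Represent $(\mathsf ow_1,\mathsf iw_2,\mathsf o)$ with centre $V^+$. Its branches are the projection $V^+\to V$ followed by the old first branch, the inclusion $V\to V^+$ followed by the old second branch, and $V^+\to V^+/K$.

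Suppose this representation has compatible sections. The composite $V\to V^+\to V$ is the identity, so the sections on the two copies of $V$ agree. The preimage $K_1$ and the image $K_2$ of $K$ are both normal. Thus the old representation has compatible sections, a contradiction. Applying this construction to (b) and (c) gives the last two trees. ∎

### 5.2. Completion of the proof of Theorem A

Let $Q$ be connected and universal. It has no loop minor, so it is a tree. Suppose it has at least two sources, and consider the smallest subtree containing them all. The leaves of this subtree are sources. Since $(\mathsf i,\mathsf i,\mathsf i)$ is excluded, the subtree is a path with ends $a,b$.

All arrows off this path point away from it. The trees attached at its interior vertices have at most one leaf in total. Otherwise the star with two inward and two outward arrows would be a minor. So $Q$ has type II or III.

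Suppose it has type III. Contractions and the move $\mathsf{io}\mapsto\mathsf{oi}$ preserve universality. They turn a branch with $\gamma$ inward arrows and finite length $\ell$ into $\mathsf o^j\mathsf i^h$ for any $j\le\ell-\gamma$ and $h\le\gamma$. They turn a forking branch into $\mathsf i^hY$ or $\mathsf i^h$.

Excluding $(\mathsf{ii},\mathsf{ii},\mathsf o)$ gives $\alpha=1$. If $\beta=1$, we are in row 1. Assume $\beta\ge2$. Excluding $(\mathsf iY,\mathsf{ii},\mathsf o)$ gives $\ell_a<\infty$.

*Case $r\ge2$.* Excluding $(\mathsf i,\mathsf{iii},\mathsf{oo})$, $(\mathsf{oi},\mathsf{ii},\mathsf{oo})$, $(\mathsf i,\mathsf{ii}Y,\mathsf{oo})$ and $(\mathsf i,\mathsf{ii},\mathsf{oooo})$ gives, in turn, $\beta=2$, $\ell_a=1$, $\ell_b<\infty$ and $r\le3$. If $r=3$, excluding $(\mathsf i,\mathsf{oii},\mathsf{ooo})$ gives $\ell_b=2$. So we are in row 4 or 6.

*Case $r=1$.* Outside rows 2 and 3 we have $\ell_a\ge2$ and $\beta\ge3$. Excluding $(\mathsf{oi},\mathsf{iiii},\mathsf o)$, $(\mathsf{ooi},\mathsf{iii},\mathsf o)$ and $(\mathsf{oi},\mathsf{iii}Y,\mathsf o)$ gives $\beta=3$, $\ell_a=2$ and $\ell_b<\infty$. This is row 5.

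Thus (1)$\Leftrightarrow$(3). A tree has a finite path category, so Proposition 2.1 gives (1)$\Rightarrow$(2) and the last assertion of the theorem.

Finally, assume (2) and let $M$ be a rational representation. Then $M\otimes F=H_d(K(M,d);F)$ is realizable, and hence so is $M$. ∎

## 6. Stars in positive characteristic

Let $k=\mathbb F_p$. Up to simple summands at the sinks, which are realizable, a representation of $\Sigma_n$ consists of quotient maps $V\to V/U_i$. It is realizable exactly when some section on $V$ makes every $U_i$ normal.

Let $\Lambda$ be $\mathbb Z_p$ or $\mathbb Z/p^2$. Call submodules $L_1,\dots,L_n$ of a finite free $\Lambda$-module $L$ **clean** if every partial sum $\sum_{i\in\sigma}L_i$ is a direct summand of $L$. They form a **clean lift** of $(V;U_i)$ if $L/pL=V$ and $L_i$ has image $U_i$.

**Theorem 6.1.**

1. *If $(V;U_1,\dots,U_n)$ is realizable, it has a clean lift over $\mathbb Z/p^2$.*
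2. *If it has a clean lift over $\mathbb Z_p$ and $p\ge n-2$, it is realizable.*

*Proof of (1).* Sums of normal subspaces are normal. So the representation $R(\sigma)=V/\sum_{i\in\sigma}U_i$ of the poset of subsets of $\{1,\dots,n\}$ is realizable. Write $k[S]=R\oplus R'$ with $S$ finite.

At each $\sigma$, lift this decomposition to a decomposition of $(\mathbb Z/p^2)[S(\sigma)]$ into free modules. The off-diagonal blocks of the structure maps are divisible by $p$, so their products vanish. The diagonal blocks therefore define a representation $\widetilde R$ lifting $R$.

The maps $\widetilde R(\varnothing)\to\widetilde R(\sigma)$ are surjective, so their kernels $L_\sigma$ are direct summands. They contain $\sum_{i\in\sigma}L_{\{i\}}$, with equality by Nakayama's lemma. ∎

### 6.1. Correcting the truncated logarithm

We use the theorem of Derksen and Sidman [5, Theorem 2.1]: the ideal of a union $X$ of at most $n$ linear subspaces of projective space is $n$-regular. In particular, $H^1(\mathcal I_X(j))=0$ for $j\ge n-1$. The statement descends from infinite to finite fields by flat base change.

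**Lemma 6.2.** *Let $n\ge2$, $j\ge1$ and $\sum_{i=1}^nU_i=V$. Let $M_1,\dots,M_n$ be subspaces of a finite-dimensional space $M$, and let $g_i:M_i\to\operatorname{Sym}^j(V/U_i)$ be linear maps. Suppose that any $n-1$ of them are induced by a single linear map $M\to\operatorname{Sym}^jV$. Then so are all $n$, provided that either $j\ge n-1$, or $j\ge n-2$ and $\bigcap_iM_i=0$.*

*Proof.* First let $M=M_i=k$ and $j\ge n-1$. Let $X_i\subseteq\operatorname{Proj}\operatorname{Sym}V$ be cut out by $U_i$, and let $X$ be their reduced union. The open sets $X\setminus X_i$ cover $X$, because $\sum U_i=V$.

On $X\setminus X_i$, use a form inducing $g_l$ for all $l\ne i$. These forms agree on overlaps, since $X$ is reduced. They glue to a section of $\mathcal O_X(j)$ restricting to each $g_i$. As $H^1(\mathcal I_X(j))=0$, this section comes from a form of degree $j$.

Next let $\bigcap M_i=0$ and $j\ge n-2$. The subspaces $U_i\oplus M_i^\perp$ span $V\oplus M^*$. View $g_i$ as an element of bidegree $(j,1)$ in $\operatorname{Sym}^{j+1}(V/U_i\oplus M_i^*)$. Apply the first case in degree $j+1$ and take the component of bidegree $(j,1)$.

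In general, write $M=M_0\oplus M'$ with $M_0=\bigcap M_i$. Then $M_i=M_0\oplus(M_i\cap M')$. If $j\ge n-1$, the first case applies to a basis of $M_0$ and the second applies to $M'$. ∎

For a finite free $\mathbb Z_p$-module $L$, put $A(L)=\varprojlim_hk[L/p^hL]$. This is a power series ring in the elements $x_e=[e]-1$, where $e$ runs through a basis of $L$. Filter it by powers of its maximal ideal $\mathfrak m$.

The truncated logarithm $\lambda_p$ has denominators prime to $p$, and it is additive modulo $\mathfrak m^p$. It therefore induces an isomorphism of filtered algebras
$$\operatorname{Sym}(L/pL)/(\text{degree}\ge p)\ \cong\ A(L)/\mathfrak m^p,\tag{2}$$
natural in $L$. It agrees with the usual identification $\operatorname{gr}A(L)=\operatorname{Sym}(L/pL)$.

**Proposition 6.3.** *Let $L_1,\dots,L_n\subseteq L$ be clean over $\mathbb Z_p$, and let $M_i\subseteq M$ be finite-dimensional $k$-spaces. Assume either $p\ge n-1$, or $p\ge n-2$ and $\bigcap M_i=0$. Then the natural map*
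$$\varphi:\operatorname{Hom}_k(M,A(L))\longrightarrow\bigoplus_i\operatorname{Hom}_k(M_i,A(L/L_i))$$
*is strict: every element of its image of order at least $j$ has a preimage of order at least $j$.*

*Proof.* We use induction on $n$. The case $n\le1$ is clear.

Write $L=L'\oplus L''$ with $L'=\sum L_i$. Passing from $L'$ to $L$ adjoins the same power series variables to all the rings, and $\varphi$ acts coefficientwise in these variables. Strictness is preserved by this operation, so we may assume $L=\sum L_i$.

Let $g\in\operatorname{im}\varphi$ have order at least $j$, and let $\bar g$ be its part of degree $j$. We claim that $\bar g\in\operatorname{im}(\operatorname{gr}_j\varphi)$.

If $j<p$, this follows from (2), which identifies $\varphi$ modulo order $p$ with a graded map.

If $j\ge p$, omit any one index. The remaining family is clean, and $p\ge(n-1)-1$. By induction, its map is strict. Hence any $n-1$ components of $\bar g$ are induced by a map $M\to\operatorname{Sym}^j(L/pL)$. Lemma 6.2 now gives the claim.

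We can therefore raise the order of $g$ by subtracting the image of an element of order at least $j$. Iterating and using completeness gives the required preimage. ∎

*Proof of Theorem 6.1(2).* Write $V=V_0\oplus M$ with $V_0=\bigcap U_i$, and put $M_i=M\cap U_i$. Then $U_i=V_0\oplus M_i$ and $\bigcap M_i=0$.

Lift $\lambda_p:M\to A(L)/\mathfrak m^p$ to a linear map $\lambda:M\to A(L)$. By naturality of (2), $\varphi(\lambda)$ has order at least $p$. Proposition 6.3 gives $h$ of order at least $p$ with $\varphi(\lambda-h)=0$.

Define $s$ on $M$ as $\lambda-h$ followed by $A(L)\to k[V]$. For $w\in M$, the element $s(w)$ is congruent to $[w]-[0]$ modulo the square of the augmentation ideal. Hence $\varepsilon s(w)=w$. On a basis of $V_0$, put $s(e)=[e]-[0]$. Then $s$ is a section on $V$, and every $U_i$ is normal. ∎

### 6.2. Five subspaces always lift

We use the classification of representations of the inward four-star over an arbitrary field [6, 7], in the following form.

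- If $M,N$ are indecomposable and both $\operatorname{Hom}(M,N)$ and $\operatorname{Ext}^1(M,N)$ are nonzero, then $M$ and $N$ are regular and lie in the same tube.
- After a permutation of the arms depending only on the tube, the indecomposables of a tube have the form
$$(B\oplus C;\ B,\ C,\ \operatorname{graph}(b),\ \operatorname{graph}(c)),\qquad b:B\to C,\quad c:C\to B.$$
- In a homogeneous tube, $B=C=k[t]/(f^m)$, $b=1$ and $c=t$, for a fixed monic irreducible $f\ne t,t-1$. In the three other tubes, $B$ and $C$ are the even and odd parts of $k[t]/(t^m)$, in either order, and both maps are multiplication by $t$.

**Lemma 6.4.** *One can assign to every $k$-representation $M$ of the inward four-star a lift $\widetilde M$ by finite free $\mathbb Z_p$-modules, such that all reduction maps $\operatorname{Hom}(\widetilde M,\widetilde N)\to\operatorname{Hom}(M,N)$ are surjective.*

*Proof.* It suffices to treat indecomposables. Lift the non-regular ones arbitrarily. Fix a monic lift of each $f$, and lift the regular ones by the formulas above.

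The groups $\operatorname{Hom}(M,N)$ and $\operatorname{Ext}^1(M,N)$ are the kernel and cokernel of the standard map
$$\bigoplus_x\operatorname{Hom}(M_x,N_x)\longrightarrow\bigoplus_{x\to y}\operatorname{Hom}(M_x,N_y).$$
If the kernel is zero, there is nothing to prove. If the cokernel is zero, the lifted map is a split surjection, so its kernel reduces onto $\operatorname{Hom}(M,N)$.

Otherwise $M$ and $N$ lie in one tube, with exponents $m,m'$. Every morphism is then multiplication by a polynomial $q f^{\max(m'-m,0)}$. In the non-homogeneous tubes, $f=t$ and $q$ has a prescribed parity. Lifting $q$, with the same parity where required, lifts the morphism. ∎

**Proposition 6.5.** *Any five subspaces of a finite-dimensional $\mathbb F_p$-space have a clean lift over $\mathbb Z_p$.*

*Proof.* Put $W=V^*$ and $W_i=U_i^\perp$. Regard the inclusion of $Z=W_5$ as a morphism of four-subspace systems
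$$(Z;\ Z\cap W_1,\dots,Z\cap W_4)\longrightarrow(W;\ W_1,\dots,W_4).$$
Lift both systems and the morphism by Lemma 6.4. All the lifted maps are split injections, since their reductions are injective. We obtain direct summands $\widetilde W_1,\dots,\widetilde W_5$ of $\widetilde W$, where $\widetilde W_5$ is the image of $\widetilde Z$.

For $\sigma\subseteq\{1,2,3,4\}$, consider the one-dimensional system whose $i$th subspace is nonzero exactly when $i\in\sigma$. Morphisms out of it are the vectors in the intersection indexed by $\sigma$, and the same holds for its lift. Apply Lemma 6.4 to its morphisms into $W$ and into $Z$. This shows that
$$\bigcap_{i\in\tau}\widetilde W_i\longrightarrow\bigcap_{i\in\tau}W_i$$
is surjective for every $\tau\subseteq\{1,\dots,5\}$. The left side is a saturated submodule of $\widetilde W$, so its rank equals the dimension of the right side.

Put $L=\widetilde W^*$ and $L_i=\widetilde W_i^\perp$. The rank of $\sum_{i\in\tau}L_i$ then equals the dimension of its image $\sum_{i\in\tau}U_i$ in $L/pL$. By Smith normal form, it is a direct summand. ∎

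For $p\ge3$, Proposition 6.5 and Theorem 6.1(2) show that $\Sigma_5$ is universal over $\mathbb F_p$. Proposition 2.1 then gives the assertions of Theorem B about $\Sigma_5$.

### 6.3. Eleven subspaces need not lift

We use a von Staudt construction to encode a matrix equation with a trace obstruction.

Let $Z$ have basis $e_j$, $j\in\mathbb F_p$. Define $Ne_j=e_{j+1}$, $Ye_j=je_j$ and $X=1+N$. Then $YN-NY=N$, or equivalently
$$XY=1+(Y-1)X.\tag{3}$$
For $a,b\in\operatorname{End}Z$, put $P(a,b)=\{(az,bz,z):z\in Z\}\subseteq Z^3$. Take the two subspaces $H=Z\oplus0\oplus0$ and $G=0\oplus Z\oplus0$, together with the nine subspaces $P(a,b)$ for
$$(a,b)=(0,0),\ (1,1),\ (0,1),\ (X,X),\ (Y,Y),\ (1,X),\ (1,Y),\ (Y,XY),\ (X,XY).$$

Suppose they have a clean lift over $\mathbb Z/p^2$. The lifts of $H,G,P(0,0),P(1,1)$ identify the ambient module with $\widetilde Z^3$ so that these four have their standard form. Here $\widetilde Z$ is free of rank $p$. Every other lift has the form $P(\tilde a,\tilde b)$.

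Every inclusion $U_l\subseteq U_i+U_j$ persists in a clean lift, because nested direct summands with the same reduction are equal. Using $G$ and $H$, we see that equalities between first coordinates, and between second coordinates, persist. So do the inclusions
$$P(X,X),\,P(Y,Y)\subseteq P(0,0)+P(1,1),\qquad P(Y,XY)\subseteq P(0,0)+P(1,X).$$
Hence the nine lifted pairs are given by the same expressions in two matrices $\widetilde X,\widetilde Y$.

Finally, the inclusion $P(X,XY)\subseteq P(0,1)+P(1,Y)$ is equivalent to (3). So (3) holds for $\widetilde X,\widetilde Y$. The matrix $\widetilde N=\widetilde X-1$ is invertible, and therefore
$$\widetilde N^{-1}\widetilde Y\widetilde N-\widetilde Y=1 .$$
Taking traces gives $0=p$ in $\mathbb Z/p^2$, a contradiction.

By Theorem 6.1(1), this representation of $\Sigma_{11}$ is not realizable over $\mathbb F_p$. By §2, it is not realizable over any extension field either. This completes the proof of Theorem B. ∎
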